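# A short proof of pathwise nonuniqueness for super-Brownian motions with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that the SPDE of one-dimensional super-Brownian motion with immigration has two different nonnegative solutions driven by one white noise. We give a short proof, based on the comparison theorem for SPDEs with Lipschitz coefficients and on one exponential martingale. The two solutions obtained differ almost surely. Each has expected mass proportional to $t$, while the expected mass they have in common is $O(t^{3/2})$.

## 1. Introduction

The subject of this paper is the theorem of Chen [2] that pathwise uniqueness fails for one-dimensional super-Brownian motion with immigration. We prove it by a different and much shorter argument.

The model is a population on the line whose members diffuse and branch critically. There is no population at time zero, and newcomers arrive at rate $\psi(x)$, where $\psi\ge0$ is continuous, compactly supported and not identically zero. The population density satisfies

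$$
\frac{\partial X}{\partial t}=\frac{\Delta X}{2}+\psi+\sqrt X\,\dot W,\qquad X\ge 0,\qquad X(\cdot,0)=0, \tag{1.1}
$$

where $W$ is space–time white noise. Background can be found in Perkins [8] and Walsh [11].

Solutions are understood as in [2]. Let $\mathscr C_{\rm rap}$ be the Polish space of continuous functions $g$ on $\mathbb R$ for which all the norms $\sup_x e^{\lambda|x|}|g(x)|$, $\lambda>0$, are finite, with the topology of these norms. Write $g(\phi)=\int g\phi\,dx$ and $X_t=X(\cdot,t)$. Let $(\mathscr G_t)$ be a filtration satisfying the usual conditions and let $W$ be a $(\mathscr G_t)$-space–time white noise. A *solution* of (1.1) is a nonnegative, adapted, continuous $\mathscr C_{\rm rap}$-valued process $X$ such that

$$
X_t(\phi)=\int_0^tX_s\Big(\frac{\Delta\phi}2\Big)ds+t\,\psi(\phi)+\int_0^t\!\!\int\phi\sqrt X\,dW,\qquad \phi\in\mathscr C_c^\infty(\mathbb R).
$$

All solutions have the same law. Pathwise uniqueness would mean that two solutions driven by the same $W$ must coincide.

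For one-dimensional SDEs, a square-root coefficient is regular enough for pathwise uniqueness, by Yamada and Watanabe [12]. For the heat equation with white noise, the threshold Hölder exponent is $3/4$. Uniqueness holds above it (Mytnik and Perkins [7]) and at it (Li, Xiong and Yang [5]), and fails below it among signed solutions (Mueller, Mytnik and Perkins [6]). For nonnegative solutions with immigration, Burdzy, Mueller and Perkins [1] proved nonuniqueness for exponents below $1/2$, and Chen [2] settled the case (1.1).

Recently Li and Sun [4] proved nonuniqueness for the equation without immigration, started from $(1-|x|)^+$. They use randomly signed drifts, spectral estimates for a killed Ornstein–Uhlenbeck operator and an entropy estimate. The preprints [13, 14] also concern uniqueness for nonnegative solutions. Their full texts were not available to us, so we make no comparison with their arguments.

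Our result is the following. Its last assertion contains Theorem 1 of [2], which states that $\mathbb P(X\ne Y)>0$.

**Theorem 1 (Pathwise nonuniqueness).** *Let $\psi\ge0$ be a nonzero continuous function with compact support. On some filtered probability space there are a space–time white noise $W$ and two solutions $X,Y$ of (1.1), both driven by $W$, such that*

$$
\mathbb E\int X(x,t)\wedge Y(x,t)\,dx\le C\,\|\psi\|_\infty\,\psi(\mathbf 1)\,t^{3/2}\qquad\text{for all }t>0, \tag{1.2}
$$

*where $C$ is an absolute constant. Moreover, $\mathbb P(X\neq Y)=1$.*

We now describe the proof. We concentrate the immigration on small space–time boxes and give alternate columns of boxes to $X$ and to $Y$. For each box $R$ we also solve the equation with immigration in $R$ alone, *using the same noise $W$*, and call the solution $Z^R$. These immigrant processes need not add up to $X$ or $Y$. By the comparison theorem, however, each of them can be taken to lie below $X$ or below $Y$. Bonferroni's inequality then bounds the expected overlap of $X$ and $Y$ by the sum of the expected overlaps of the pairs $Z^R,Z^{R'}$.

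An immigrant of mass $m$ survives for time $D$, or travels a distance $\sqrt D$, with probability $O(m/D)$. Until two immigrants meet, they use disjoint parts of the noise. This suggests that immigrants of masses $m,m'$, landing a time $s$ and a distance $x$ apart, have expected overlap $O(mm'/(s+x^2))$. We prove this with one exponential martingale. The singularity is integrable,

$$
\int_0^t\!\!\int_{\mathbb R}\frac{dx\,ds}{s+x^2}=2\pi\sqrt t ,
$$

and the factor $\sqrt t$ separates the overlap in (1.2) from the mean mass $t\psi(\mathbf 1)$.

Several ingredients have earlier sources. Approximation by interlaced immigration, the competition between the orders $t$ and $t^{3/2}$, and the use of inclusion–exclusion come from [6] and [2]; Chen credits Perkins with an idea underlying [2]. Independence of immigrants before they collide is the content of Chen's orthogonal continuation [2, Lemma 3.15], and Lemma 3.1 below is a martingale substitute for it. Our test functions regularize the classical singular solutions $2/t$ and $6/x^2$ of the log-Laplace equation; for the latter, see Iscoe [3]. Lipschitz regularization is standard and also appears in [4].

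What differs from [2] is that the solutions dominate the immigrant processes instead of being decomposed into them. As a result, we need no continuous decomposition, system of correlated SPDEs, conditioning on survival, modulus of continuity for supports or masses, or classification of clusters. Apart from standard stochastic calculus and weak convergence, the only external input is the theory of the equation with Lipschitz coefficients, stated as Theorem 5.1.

Section 2 introduces the approximating solutions. Section 3 proves the overlap estimate for two immigrants, and Section 4 deduces Theorem 1. The routine compactness argument behind the construction is given in Section 5.

## 2. Approximating solutions

### 2.1. General immigration rates

A *rate* is a continuous function $f$ on $\mathbb R\times\mathbb R_+$ with $0\le f(x,t)\le32\psi(x)$. A *solution with rate $f$* is a nonnegative, adapted, continuous $\mathscr C_{\rm rap}$-valued process $Z$ such that

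$$
Z_t(\phi)=\int_0^tZ_s\Big(\frac{\Delta\phi}2\Big)ds+\int_0^t\!\!\int f\phi\,dx\,ds+\int_0^t\!\!\int\phi\sqrt Z\,dW,\qquad\phi\in\mathscr C_c^\infty(\mathbb R). \tag{2.1}
$$

This identity extends in the usual way to smooth, compactly supported, time-dependent test functions. Since $\sup_{s\le t,\,x}e^{|x|}Z(x,s)<\infty$ almost surely, cut-off and mollification then give

$$
Z_t(u_t)=\int_0^t\!\!\int\Big[Z\Big(\partial_su+\frac{\Delta u}2\Big)+fu\Big]dx\,ds+\int_0^t\!\!\int u\sqrt Z\,dW \tag{2.2}
$$

for every bounded continuous $u(x,s)$ whose weak derivatives $\partial_su$, $\partial_xu$, $\Delta u$ are bounded.

Take $u\equiv1$. Localization and Fatou's lemma give $\mathbb EZ_t(\mathbf 1)\le\int_0^t\!\int f$. Hence $\int_0^\cdot\!\int\sqrt Z\,dW$ is a square-integrable martingale on bounded time intervals, and

$$
\mathbb EZ_t(\mathbf 1)=\int_0^t\!\!\int f\,dx\,ds. \tag{2.3}
$$

### 2.2. Interlacing boxes

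Fix a continuous function $\theta:\mathbb R^2\to[0,32]$ that vanishes outside $[0,1]^2$ and has integral $8$; a product of two tent functions will do. Let $\varepsilon\in(0,1]$. For $i\in\mathbb Z_+$ and $j\in\mathbb Z$, define a box, its rate and its mass by

$$
R=R_{ij}=[2j\varepsilon,(2j+1)\varepsilon]\times[2i\varepsilon^2,(2i+1)\varepsilon^2],
$$

$$
f_R(x,t)=\psi(x)\,\theta\Big(\frac x\varepsilon-2j,\ \frac t{\varepsilon^2}-2i\Big),\qquad m_R=\iint f_R\le8\|\psi\|_\infty\varepsilon^3 .
$$

Call the box *even* or *odd* according to the parity of $j$, and put

$$
f^{\rm even}_\varepsilon=\sum_{R\text{ even}}f_R,\qquad f^{\rm odd}_\varepsilon=\sum_{R\text{ odd}}f_R .
$$

Each of these rates is $\psi$ times a periodic function of mean one, with periods $4\varepsilon$ in space and $2\varepsilon^2$ in time. Therefore, for $t\geq 0$ and $\phi\in\mathscr C_c^\infty(\mathbb R)$,

$$
\lim_{\varepsilon\searrow0}\int_0^t\!\!\int f^{\rm even}_\varepsilon\phi\,dx\,ds=\lim_{\varepsilon\searrow0}\int_0^t\!\!\int f^{\rm odd}_\varepsilon\phi\,dx\,ds=t\,\psi(\phi). \tag{2.4}
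$$

**Proposition 2.1.**

(i) *For every $\varepsilon\in(0,1]$ there are solutions $X^\varepsilon$, $Y^\varepsilon$ and $Z^R$ with rates $f^{\rm even}_\varepsilon$, $f^{\rm odd}_\varepsilon$ and $f_R$, defined on one filtered probability space and driven by one white noise, such that almost surely*

$$
Z^R\le X^\varepsilon\ \text{ for even }R,\qquad Z^R\le Y^\varepsilon\ \text{ for odd }R. \tag{2.5}
$$

(ii) *These can be chosen so that, along some sequence $\varepsilon\searrow0$, the pair $(X^\varepsilon,Y^\varepsilon)$ converges in law in $C(\mathbb R_+,\mathscr C_{\rm rap})^2$ to a pair of solutions of (1.1) driven by one white noise.*

The proof is in Section 5. It uses nothing from Sections 3 and 4.

## 3. Overlap of two immigrant processes

In this section $Z$ and $Z'$ are solutions driven by the same white noise. Their rates $f$ and $f'$ have compact supports and total masses $m=\iint f$ and $m'=\iint f'$.

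Let $H$ be one of the following half-planes of points $(x,s)$, and let $\rho$ be the function listed with it:

$$
\begin{aligned}
H&=\{s>a\}, & \rho&=\tfrac12(a-s)^+;\\
H&=\{x>a\}, & \rho&=\tfrac16\big((a-x)^+\big)^2;\\
H&=\{x<a\}, & \rho&=\tfrac16\big((x-a)^+\big)^2 .
\end{aligned}
$$

For $\eta>0$, the function $u=1/(\eta+\rho)$ is admissible in (2.2) and satisfies

$$
\partial_su+\frac{\Delta u}2\le\frac{u^2}2-\frac{\mathbf 1_H}{2\eta^2}\qquad\text{a.e.} \tag{3.1}
$$

Indeed, on $H$ we have $u=1/\eta$, and both sides vanish. Outside $\overline H$ we have $\partial_su=u^2/2$ in the first case, and $\Delta u=(\frac43\rho u-\frac13)u^2\le u^2$ in the other two.

Define the occupation processes

$$
A_t=\int_0^t\!\!\int Z\,\mathbf 1_H\,dx\,ds,\qquad A'_t=\int_0^t\!\!\int Z'\,\mathbf 1_{H^c}\,dx\,ds,
$$

and the stopping times $\tau=\inf\{t:A_t>0\}$ and $\tau'=\inf\{t:A_t'>0\}$. Up to time $\tau\wedge\tau'$, the two processes live on opposite sides of $\partial H$. In particular,

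$$
ZZ'=0\quad\text{a.e. on }\mathbb R\times[0,\tau\wedge\tau'). \tag{3.2}
$$

**Lemma 3.1.** *If $\rho\ge r>0$ on the support of $f$, then for every $t>0$,*

$$
\mathbb E\big[Z'_t(\mathbf 1);\ \tau<t,\ \tau\le\tau'\big]\le\frac{mm'}r .
$$

*Proof.* Let $u=1/(\eta+\rho)$, and put

$$
N_s=\int_0^s\!\!\int u\sqrt Z\,dW,\qquad M_s=m'+\int_0^s\!\!\int\sqrt{Z'}\,dW .
$$

By Section 2.1, $M$ is a square-integrable martingale on $[0,t]$, and $M_s\ge Z'_s(\mathbf 1)\ge0$.

Since $\iint fu\le m/r$, (2.2) and (3.1) give

$$
0\le Z_s(u_s)\le\frac mr+\frac12\langle N\rangle_s-\frac{A_s}{2\eta^2}+N_s .
$$

Consequently the exponential local martingale $L=\exp(-N-\frac12\langle N\rangle)$ satisfies

$$
L_s\le\exp\Big(\frac mr-\frac{A_s}{2\eta^2}\Big). \tag{3.3}
$$

In particular, $L$ is a bounded martingale.

Let $S=\tau\wedge\tau'\wedge t$. By (3.2), the covariation $\langle N,M\rangle_s=\int_0^s\!\int u\sqrt{ZZ'}$ vanishes for $s\le S$. So $LM$, stopped at $S$, is a martingale. Using optional stopping and then (3.3), we get

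$$
m'=\mathbb E[L_SM_S]=\mathbb E[L_tM_S]\le e^{m/r}\,\mathbb E\big[M_S\,e^{-A_t/(2\eta^2)}\big].
$$

Neither $M_S$ nor $A_t$ depends on $\eta$. Letting $\eta\searrow0$ gives $\mathbb E[M_S;A_t=0]\ge m'e^{-m/r}$. Since $\mathbb EM_S=m'$ and $\{A_t>0\}=\{\tau<t\}$, it follows that

$$
\mathbb E[M_S;\ \tau<t]\le m'(1-e^{-m/r})\le\frac{mm'}r .
$$

Finally, the event $\Gamma=\{\tau<t,\ \tau\le\tau'\}$ belongs to $\mathscr G_S$, so

$$
\mathbb E[Z'_t(\mathbf 1);\Gamma]\le\mathbb E[M_t;\Gamma]=\mathbb E[M_S;\Gamma]\le \frac{mm'}r. \qquad\blacksquare
$$

We apply the lemma to the immigrant processes of Proposition 2.1.

**Proposition 3.2.** *Let $R=R_{ij}$ and $R'=R_{i'j'}$ be distinct boxes, and set $D=\varepsilon^2\max\{|i-i'|,|j-j'|^2\}$. Then, for every $t>0$,*

$$
\mathbb E\int Z^R(x,t)\wedge Z^{R'}(x,t)\,dx\le\frac{48\,m_Rm_{R'}}D .
$$

*Proof.* Write $Z=Z^R$ and $Z'=Z^{R'}$. For any choice of $H$, (3.2) and continuity show that $Z_t\wedge Z'_t=0$ on the event $\{\tau\wedge\tau'\ge t\}$. Hence

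$$
\int Z_t\wedge Z'_t\,dx\le Z'_t(\mathbf 1)\,\mathbf 1_{\{\tau<t,\ \tau\le\tau'\}}+Z_t(\mathbf 1)\,\mathbf 1_{\{\tau'<t,\ \tau'\le\tau\}} . \tag{3.4}
$$

*Case 1: $D=\varepsilon^2|i-i'|$.* By symmetry, assume $i<i'$. Take $H=\{s>a\}$, where $a=2i'\varepsilon^2$ is the initial time of $R'$. By (2.3), $Z'$ vanishes up to time $a$. So $\tau'=\infty$, and the second term of (3.4) is zero. The box $R$ ends at least $D$ time units before $a$, so $\rho\ge D/2$ on $R$. By Lemma 3.1, the first term has expectation at most $2m_Rm_{R'}/D$.

*Case 2: $D=\varepsilon^2|j-j'|^2$.* Assume $j<j'$. The spatial gap between the boxes is at least $\sqrt D$; let $a$ be its midpoint. For $H=\{x>a\}$ we have $\rho\ge D/24$ on $R$. So the first term of (3.4) has expectation at most $24m_Rm_{R'}/D$. Exchanging $Z$ with $Z'$ and using the half-plane $\{x<a\}$ exchanges $\tau$ with $\tau'$, and gives the same bound for the second term. $\blacksquare$

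## 4. Uniform separation of the approximating solutions

In this section $C$ denotes an absolute constant, which may change from line to line.

**Lemma 4.1.** *Whenever $\varepsilon^2\le t$,*

$$
\mathbb E\int X^\varepsilon_t\wedge Y^\varepsilon_t\,dx\le C\,\|\psi\|_\infty\,\psi(\mathbf 1)\,t^{3/2}.
$$

*Proof.* Let $n=\lceil t/(2\varepsilon^2)\rceil$, so that $t\le2n\varepsilon^2\le3t$. Let $\mathcal R$ be the finite set of boxes $R_{ij}$ with $i<n$ and positive mass.

Nonnegative numbers $z_1,\dots,z_k$ satisfy Bonferroni's inequality

$$
\max_pz_p\ge\sum_pz_p-\sum_{p<q}z_p\wedge z_q ,
$$

as one sees by arranging them in decreasing order. By (2.5), $X^\varepsilon\vee Y^\varepsilon\ge Z^R$ for every $R$. Therefore

$$
X^\varepsilon\wedge Y^\varepsilon=X^\varepsilon+Y^\varepsilon-X^\varepsilon\vee Y^\varepsilon\le\Big(X^\varepsilon+Y^\varepsilon-\sum_{R\in\mathcal R}Z^R\Big)+\sum_{\substack{R,R'\in\mathcal R\\R\ne R'}}Z^R\wedge Z^{R'} .
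$$

Evaluate at time $t$, integrate over $x$ and take expectations. The term in parentheses contributes zero by (2.3), because $f^{\rm even}_\varepsilon+f^{\rm odd}_\varepsilon=\sum_{R\in\mathcal R}f_R$ up to time $t$. Proposition 3.2 and the bound $m_{R'}\le8\|\psi\|_\infty\varepsilon^3$ then yield

$$
\mathbb E\int X^\varepsilon_t\wedge Y^\varepsilon_t\,dx\le C\|\psi\|_\infty\,\varepsilon\,\Big(\sum_{R\in\mathcal R}m_R\Big)\sum_{\substack{|i|<n,\ j\in\mathbb Z\\(i,j)\ne(0,0)}}\frac1{|i|\vee j^2}.
$$

In the last sum, the terms with $i=0$ add up to $\pi^2/3$. For fixed $i\ne0$, splitting at $|j|=\sqrt{|i|}$ bounds the sum over $j$ by $7/\sqrt{|i|}$. The whole sum is therefore at most $32\sqrt n\le C\sqrt t/\varepsilon$. Also,

$$
\sum_{R\in\mathcal R}m_R\le32\psi(\mathbf 1)\cdot2n\varepsilon^2\le96\,\psi(\mathbf 1)\,t .
$$

Inserting these two bounds proves the lemma. $\blacksquare$

*Proof of Theorem 1.* Let $(X,Y)$ be the limit in Proposition 2.1(ii). The functional $\int X_t\wedge Y_t\,dx$ is nonnegative and continuous on the path space. So Lemma 4.1 and Fatou's lemma give (1.2). Since $\mathbb EX_t(\mathbf 1)=t\psi(\mathbf 1)$, taking $t$ small already shows that $\mathbb P(X\ne Y)>0$.

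For the almost-sure statement, take $u\equiv1$ in (2.2). It shows that $4X(\mathbf 1)$ is a squared Bessel process of dimension $4\psi(\mathbf 1)>0$ started at zero. Thus $X_t(\mathbf 1)/t$ has a gamma law that does not depend on $t$ [9, Section XI.1]. On $\{X=Y\}$ we have $X_t(\mathbf 1)=\int X_t\wedge Y_t\,dx$. Markov's inequality and (1.2) therefore give

$$
\mathbb P(X=Y)\le\mathbb P\big(X_t(\mathbf 1)\le t^{5/4}\big)+\mathbb P\Big(\int X_t\wedge Y_t\,dx>t^{5/4}\Big)
\le\mathbb P\big(X_1(\mathbf 1)\le t^{1/4}\big)+C\|\psi\|_\infty\psi(\mathbf 1)\,t^{1/4}.
$$

The right-hand side tends to zero as $t\searrow0$. $\blacksquare$

## 5. Proof of Proposition 2.1

This section is the standard construction of weak solutions, as in Shiga [10], applied to several equations at once. Let $p_t(x)$ be the heat kernel of $\Delta/2$, with $p_t=0$ for $t\le0$. Let $\mathscr C_{\rm tem}$ be the space of continuous $g$ with $\sup_xe^{-\lambda|x|}|g(x)|<\infty$ for all $\lambda>0$. We use the following special case of [10, Theorems 2.1–2.3 and Corollary 2.4].

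**Theorem 5.1 (Lipschitz coefficients).** *Let $W$ be a space–time white noise and let $\sigma:\mathbb R\to\mathbb R$ be bounded and Lipschitz. For every bounded continuous $f$, there is a unique adapted continuous $\mathscr C_{\rm tem}$-valued process $Z$ satisfying (2.1) with $\sigma(Z)$ in place of $\sqrt Z$. It also satisfies*

$$
Z(x,t)=\int_0^t\!\!\int p_{t-s}(x-y)\big[f(y,s)\,dy\,ds+\sigma(Z(y,s))\,dW(y,s)\big]. \tag{5.1}
$$

*If $f\le\tilde f$, the corresponding solutions satisfy $Z\le\tilde Z$ everywhere, almost surely.*

Take $\sigma_n(z)=\min\{\sqrt{z^+},\,nz^+,\,n\}$, and write $Z^{n,f}$ for the solution with coefficient $\sigma_n$ and rate $f$. Since $Z^{n,0}=0$, comparison gives $Z^{n,f}\ge0$.

**Lemma 5.2.** *As $n$ ranges over $\mathbb N$ and $f$ over all rates, the laws of $Z^{n,f}$ lie in a compact set $\mathscr K$ of probability measures on $C(\mathbb R_+,\mathscr C_{\rm rap})$. For all $q\geq 1$ and $T>0$, the moments $\mathbb EZ(x,t)^q$ are bounded uniformly over $\mathscr K$, $x\in\mathbb R$ and $t\le T$.*

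*Proof.* Write $Z=Z^{n,f}$ and fix $\lambda,T>0$. Constants in this proof may depend on $\psi,\lambda,T,q$, but not on $n$ or $f$. We show by induction over $q=1,2,4,\dots$ that

$$
\mathbb EZ(x,t)^q\le Ce^{-\lambda|x|},\qquad t\le T. \tag{5.2}
$$

For $q=1$, take expectations in (5.1) and use $f\le32\psi$.

Assume (5.2) for some $q$. For $|x-x'|\le1$ and $t,t'\le T$, put $g(y,s)=p_{t-s}(x-y)-p_{t'-s}(x'-y)$. The usual heat-kernel estimates are

$$
\iint g^2\,dy\,ds\le C\big(|t-t'|^{1/2}+|x-x'|\big),\qquad\iint g^2e^{-\lambda|y|}\,dy\,ds\le Ce^{-\lambda|x|}.
$$

In (5.1), apply the Cauchy–Schwarz inequality to the drift term. Apply the Burkholder–Davis–Gundy and Hölder inequalities to the noise term, using $\sigma_n(Z)^2\le Z$. This gives

$$
\begin{aligned}
\mathbb E|Z(x,t)-Z(x',t')|^{2q}
&\le C\Big(\iint g^2\Big)^{q-1}\iint g^2\,\big[\mathbf 1_{\{\psi(y)>0\}}+\mathbb EZ(y,s)^q\big]\,dy\,ds\\
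&\le C\big(|t-t'|^{1/2}+|x-x'|\big)^{q-1}e^{-\lambda|x|}.
\end{aligned} \tag{5.3}
$$

Taking $t'=0$ gives (5.2) for $2q$, which completes the induction.

Let $\Lambda_{k,T}$ be the Hölder seminorm of order $1/16$ of $Z$ on $[k,k+1]\times[0,T]$. Kolmogorov's criterion [9, Theorem I.2.1] and (5.3) with $q=8$ give $\mathbb E\Lambda_{k,T}^{16}\le Ce^{-\lambda|k|}$. As $\lambda$ is arbitrary, summing over $k$ shows that

$$
\sup_{n,f}\ \mathbb E\Big[\sup_{k\in\mathbb Z}e^{\lambda|k|}\Lambda_{k,T}\Big]<\infty\qquad\text{for all }\lambda,T\in\mathbb N .
$$

By the Arzelà–Ascoli theorem, paths that start from zero and satisfy a fixed bound on each of these countably many suprema form a compact subset of $C(\mathbb R_+,\mathscr C_{\rm rap})$. So the laws are tight. Let $\mathscr K$ be the closure of this set of laws. The bounds (5.2) extend to $\mathscr K$ by Fatou's lemma. $\blacksquare$

**Lemma 5.3.** *Let $I$ be countable. For each $n$, let $(Z^{n,\alpha})_{\alpha\in I}$ be nonnegative adapted processes with laws in $\mathscr K$. Suppose that they satisfy (2.1) with rates $f^{n,\alpha}$, a common noise $W^n$, and a coefficient $h_n$ in place of the square root. Assume that:*

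- *$0\le h_n(z)\le\sqrt z$, and $h_n(z)\to\sqrt z$ locally uniformly on $\mathbb R_+$;*
- *there are rates $f^\alpha$ with $\int_0^t\!\int f^{n,\alpha}\phi\to\int_0^t\!\int f^\alpha\phi$ for all $t\geq0$ and $\phi\in\mathscr C_c^\infty(\mathbb R)$.*

*Then a subsequence of $(Z^{n,\alpha})_{\alpha\in I}$ converges in law to a family of solutions with rates $f^\alpha$, driven by one white noise on one filtered probability space. Each member of the limit family has its law in $\mathscr K$.*

*Proof.* Fix an orthonormal basis $(e_k)$ of $L^2(\mathbb R)$ and put $B^{n,k}=W^n(e_k)$. By tightness and Skorokhod's representation, we may assume that $((Z^{n,\alpha})_\alpha,(B^{n,k})_k)$ converges almost surely along a subsequence, with limit $((Z^\alpha)_\alpha,(B^k)_k)$. Let $(\mathscr G_t)$ be the usual augmentation of the filtration generated by this limit.

Fix $\alpha$ and $\phi$, and set

$$
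N^n_t=Z^{n,\alpha}_t(\phi)-\int_0^tZ^{n,\alpha}_s\Big(\frac{\Delta\phi}2\Big)ds-\int_0^t\!\!\int f^{n,\alpha}\phi .
$$

Define $N$ in the same way from $Z^\alpha$ and $f^\alpha$. The processes $B^{n,k}_t$, $\ B^{n,k}_tB^{n,l}_t-\delta_{kl}t$, $\ N^n_t$,

$$
(N^n_t)^2-\int_0^t\!\!\int h_n(Z^{n,\alpha})^2\phi^2\qquad\text{and}\qquad N^n_tB^{n,k}_t-\int_0^t\!\!\int h_n(Z^{n,\alpha})\,\phi\,e_k
$$

are martingales in the filtration generated by the $n$th family. At each time they converge almost surely, and they are bounded in $L^2$ by Lemma 5.2. Testing against bounded continuous functionals of the past shows that the limits are martingales in the filtration generated by the limit family. Being continuous, they are also $(\mathscr G_t)$-martingales.

By Lévy's theorem, the $B^k$ are independent $(\mathscr G_t)$-Brownian motions. They define a $(\mathscr G_t)$-white noise $W$ with $W(e_k)=B^k$, which does not depend on $\alpha$ or $\phi$. Put

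$$
\tilde N=\int_0^\cdot\!\!\int\phi\sqrt{Z^\alpha}\,dW=\sum_k\int_0^\cdot\big\langle\phi\sqrt{Z^\alpha_s},e_k\big\rangle_{L^2}\,dB^k_s .
$$

The limiting brackets and Parseval's identity give

$$
\langle N\rangle=\langle N,\tilde N\rangle=\langle\tilde N\rangle=\int_0^\cdot\!\!\int Z^\alpha\phi^2 .
$$

Thus $N=\tilde N$, which is (2.1). The last assertion holds because $\mathscr K$ is closed. $\blacksquare$

*Proof of Proposition 2.1.* Fix $\varepsilon$ and a white noise. Consider the processes $Z^{n,f}$ driven by this noise, for $f$ equal to $f^{\rm even}_\varepsilon$, $f^{\rm odd}_\varepsilon$ and each $f_R$. By Theorem 5.1 they satisfy the inequalities (2.5), and these inequalities are preserved under limits in law. Lemma 5.3 with $h_n=\sigma_n$ proves (i), and shows that the laws of $X^\varepsilon$ and $Y^\varepsilon$ belong to $\mathscr K$.

For (ii), apply Lemma 5.3 to the pairs $(X^{1/n},Y^{1/n})$, with $h_n(z)=\sqrt z$. By (2.4), both limiting rates equal $\psi$. $\blacksquare$
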